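\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cit}[theorem]{Citation}
\newtheorem*{mainthm}{Theorem~\ref{thrm:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fbr}{F_{\operatorname{br}}}
\newcommand{\Pbr}{P_{\operatorname{br}}}
\newcommand{\pt}{{\bullet}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\F}{F}

\numberwithin{equation}{section}

\begin{document}

\title[The BNSR-invariants of $\Fbr$]{A short computation of the BNSR-invariants of the pure braided Thompson group}
\author{Claude}
\date{Autonomous unpublished manuscript}

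\begin{abstract}
Zaremsky determined the invariants $\Sigma^m(\Fbr)$, $m\ge2$, of the pure braided Thompson group using $\CAT(0)$ cube complexes, arc complexes and discrete Morse theory. We give a short proof of his theorem in which these tools are replaced by two elementary facts. The first is that $\Fbr$ is an ascending HNN-extension of a copy of itself. The second is a criterion, in terms of commuting elements, for a character of a group of type $\F_\infty$ to lie in all of the invariants.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

A group $G$ is of \emph{type $\F_\infty$} if it has a classifying space with finitely many cells in each dimension. Such a group has Bieri--Neumann--Strebel--Renz (BNSR) invariants $\Sigma^m(G)$ for all $m\ge1$ \cite{bieri87,bieri88}. They form a descending chain of subsets of a sphere, and from them one can read off the finiteness properties of every subgroup between $[G,G]$ and $G$. For Thompson's group $F$ they were computed by Bieri, Geoghegan and Kochloukova \cite{bieri10}.

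The pure braided Thompson group $\Fbr$ was defined by Brady, Burillo, Cleary and Stein \cite{brady08}, and is of type $\F_\infty$ by work of Bux, Fluch, Marschler, Witzel and Zaremsky \cite{bux16}. Zaremsky found $\Sigma^1(\Fbr)$ in \cite{zaremsky18} and the remaining invariants in \cite{zaremskyGS}. Our purpose is to give a simpler proof of the main theorem of \cite{zaremskyGS}, which reads as follows (the characters $\phi_0$ and $\phi_1$ are defined in Section~\ref{sec:group}).

\begin{mainthm}
For every $m\ge2$, the complement of $\Sigma^m(\Fbr)$ in the sphere $\Sigma(\Fbr)=S^3$ is the convex hull of $[\phi_0]$ and $[\phi_1]$.
\end{mainthm}

Most of the work in \cite{zaremskyGS} goes into the characters that ignore braiding. For these, $\Fbr$ is written as an iterated ascending HNN-extension of auxiliary groups $\Fbr(\mathtt{w})$, which must then be shown to be of type $\F_\infty$. That requires proving that the Stein--Farley cube complex is $\CAT(0)$, finding convex subcomplexes, and analyzing their descending links through arc complexes. We observe that the base group can instead be taken isomorphic to $\Fbr$ (Proposition~\ref{prop:hnn}). The embedding adds a new leftmost leaf whose strand runs parallel to the old first strand. No new finiteness theorem is then needed, and the short argument for $F$ in \cite{bieri10} carries over.

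For the characters that detect braiding, the proof in \cite{zaremskyGS} uses Morse theory to produce highly connected cocompact pieces of the Stein--Farley complex, and then evaluates the character on full twists, which are central in the cell stabilizers. We keep the full twists, but work with an arbitrary classifying space, in which commuting twists raise heights by an explicit formula (Proposition~\ref{prop:commuting}).

All that we take from \cite{bux16} is the statement that $\Fbr$ is of type $\F_\infty$, which is needed just to define the invariants. We also quote the known basis of $\Hom(\Fbr,\R)$, general results of Meinert on HNN-extensions and retracts, and the computation of $\Sigma^2(F)$. Each of these is an input to the original proof too. We use no result proved in \cite{zaremskyGS}. Its $\CAT(0)$ theorem, which is of interest for other reasons, is bypassed and not reproved.

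Section~\ref{sec:background} lists the general facts we quote. The HNN-decomposition is constructed in Section~\ref{sec:group}, the criterion involving commuting elements is proved in Section~\ref{sec:commuting}, and Section~\ref{sec:bnsr} combines them.

\section{Background}\label{sec:background}

\subsection{Ascending HNN-extensions}\label{sec:hnn}

Let $B\le G$ and $t\in G$ satisfy $t^{-1}Bt\le B$, and let $\theta\colon B\to B$ be the map $b\mapsto t^{-1}bt$. We call $G$ an \emph{ascending HNN-extension} of $B$, and write $G=B*_t$, if the natural map
\[
\langle B,\tau\mid \tau^{-1}b\tau=\theta(b)\text{ for } b\in B\rangle\longrightarrow G,\qquad \tau\mapsto t,
\]
is an isomorphism. It is well known that this holds whenever $B$ and $t$ generate $G$ and some homomorphism $G\to\R$ kills $B$ but not $t$. Indeed, every element on the left has the form $\tau^ib\tau^{-j}$, and $t^ibt^{-j}=1$ forces first $i=j$ and then $b=1$.

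\subsection{BNSR-invariants}

Throughout this subsection $G$ is of type $\F_\infty$. A \emph{character} is a homomorphism $\chi\colon G\to\R$. The classes $[\chi]$ of non-zero characters under positive scaling form the \emph{character sphere} $\Sigma(G)$.

\begin{definition}[BNSR-invariants]\label{def:bnsr}
Let $X$ be an $(m-1)$-connected CW-complex with a left $G$-action that permutes the cells freely, in finitely many orbits. Given $\chi\ne0$, choose a continuous $h\colon X\to\R$ with $h(gy)=\chi(g)+h(y)$ for $g\in G$ and $y\in X$, and put $X_{\ge t}=h^{-1}([t,\infty))$. Then $[\chi]\in\Sigma^m(G)$ if for each $t$ there is $t'\le t$ such that every map $S^k\to X_{\ge t}$ with $0\le k\le m-1$ is null-homotopic in $X_{\ge t'}$. We set $\Sigma^\infty(G)=\bigcap_m\Sigma^m(G)$.
\end{definition}

The choices of $X$ and $h$ do not matter, so the invariants are preserved by isomorphisms of groups. The next two results are due to Meinert \cite{meinert96,meinert97}.

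\begin{cit}\cite[Theorems~2.1 and~2.3]{bieri10}\label{cit:hnn}
Suppose $G=B*_t$ with $B$ of type $\F_\infty$, and let $\chi$ be a character of $G$. Either of the following implies $[\chi]\in\Sigma^\infty(G)$:
\begin{enumerate}
\item $\chi(B)=0$ and $\chi(t)=1$;
\item $\chi|_B\ne0$ and $[\chi|_B]\in\Sigma^\infty(B)$.
\end{enumerate}
\end{cit}

\begin{cit}\cite[Corollary~2.8]{meinert97}\label{cit:retract}
If $\pi\colon G\to Q$ is a split epimorphism and $\psi$ is a non-zero character of $Q$ with $[\psi]\notin\Sigma^m(Q)$, then $[\psi\circ\pi]\notin\Sigma^m(G)$.
\end{cit}

\section{The group}\label{sec:group}

\subsection{Diagrams and characters}\label{sec:diagrams}

We use the standard model of $\Fbr$, for which see \cite{brady08} or \cite[Section~1]{zaremsky18}. Trees are finite, rooted and binary, with leaves numbered from left to right. Let $PB_n$ be the pure braid group on $n$ strands, and let $\kappa_i\colon PB_n\to PB_{n+1}$ be the injective homomorphism that replaces the $i$th strand by two parallel strands.

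Consider triples $(T_-,p,T_+)$, where $T_\pm$ are trees with the same number $n$ of leaves and $p\in PB_n$. The \emph{expansion at $i$} of such a triple is obtained by attaching a caret to the $i$th leaf of each tree and replacing $p$ by $\kappa_i(p)$. The elements of $\Fbr$ are the classes $[T_-,p,T_+]$ under the equivalence relation generated by expansions. Any two elements have representatives to which the multiplication rule
\[
[T,p,U][U,q,W]=[T,pq,W]
\]
applies. A triple represents the identity exactly when $T_-=T_+$ and $p=1$.

The elements $[T_-,1,T_+]$ form Thompson's group $F$, and forgetting the braid is a retraction $\pi\colon\Fbr\to F$. Its kernel $\Pbr$ is the union of the subgroups
\[
PB_T=\{[T,p,T]\mid p\in PB_n\}\cong PB_n,
\]
where $n$ is the number of leaves of $T$. The union is directed, since $PB_T\le PB_U$ when $U$ arises from $T$ by attaching carets. As $F$ and the $PB_n$ are torsion-free, so is $\Fbr$.

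\begin{cit}\cite{bux16}\label{cit:Finfty}
The group $\Fbr$ is of type $\F_\infty$.
\end{cit}

Write $L(T)$ and $R(T)$ for the depths of the first and last leaves of $T$, and $\omega_{i,j}(p)$ for the winding number of strands $i$ and $j$ of $p$. For $g=[T_-,p,T_+]$ with $p\in PB_n$ and $n\ge2$, put
\begin{align*}
\phi_0(g)&=L(T_+)-L(T_-), & \omega_0(g)&=\omega_{1,n}(p),\\
\phi_1(g)&=R(T_+)-R(T_-), & \omega_1(g)&=\omega_{1,2}(p)+\dots+\omega_{n-1,n}(p).
\end{align*}

\begin{cit}\cite[Lemma~1.7]{zaremsky18}\label{cit:basis}
These formulas define characters, and $\phi_0,\phi_1,\omega_0,\omega_1$ is a basis of $\Hom(\Fbr,\R)$.
\end{cit}

The \emph{convex hull} of $[\phi_0]$ and $[\phi_1]$ is the set of $[a\phi_0+b\phi_1]$ with $a,b\ge0$ not both zero. We have $\phi_i=\chi_i\circ\pi$, where $\chi_i=\phi_i|_F$ are the two standard characters of $F$.

\begin{cit}\cite[Theorem~A]{bieri10}\label{cit:F}
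If $a,b\ge0$ are not both zero, then $[a\chi_0+b\chi_1]\notin\Sigma^2(F)$.
\end{cit}

Finally, reflecting trees and braids from left to right respects products and turns the expansion at $i$ into the expansion at $n+1-i$. It therefore defines an automorphism $\nu$ of $\Fbr$, with $\phi_0\circ\nu=\phi_1$ and $\phi_1\circ\nu=\phi_0$.

\subsection{The shift}

Let $\pt$ be the tree with one leaf, and let $T\wedge U$ be the tree whose root has left subtree $T$ and right subtree $U$.

\begin{definition}[Shift]
The \emph{shift} $\lambda\colon\Fbr\to\Fbr$ is given by
\[
\lambda([T_-,p,T_+])=[\pt\wedge T_-,\ \kappa_1(p),\ \pt\wedge T_+].
\]
\end{definition}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[line width=0.8pt]
 \draw (0,0) -- (0.5,0.5) -- (1,0)  (0,-2) -- (0.5,-2.5) -- (1,-2);
 \draw (1,0) to[out=-90,in=90] (0,-1)  (1,-1) to[out=-90,in=90] (0,-2);
 \draw[white,line width=4pt] (0,0) to[out=-90,in=90] (1,-1)  (0,-1) to[out=-90,in=90] (1,-2);
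 \draw (0,0) to[out=-90,in=90] (1,-1)  (0,-1) to[out=-90,in=90] (1,-2);
 \node at (2.25,-1) {$\longmapsto$};
 \begin{scope}[xshift=4cm]
  \draw (-0.5,0) -- (0.25,0.75) -- (1,0)  (0,0) -- (0.5,0.5);
  \draw (-0.5,-2) -- (0.25,-2.75) -- (1,-2)  (0,-2) -- (0.5,-2.5);
  \draw (1,0) to[out=-90,in=90] (-0.5,-1)  (0.5,-1) to[out=-90,in=90] (-0.5,-2)  (1,-1) to[out=-90,in=90] (0,-2);
  \draw[white,line width=4pt] (-0.5,0) to[out=-90,in=90] (0.5,-1)  (0,0) to[out=-90,in=90] (1,-1)  (-0.5,-1) to[out=-90,in=90] (1,-2);
  \draw (-0.5,0) to[out=-90,in=90] (0.5,-1)  (0,0) to[out=-90,in=90] (1,-1)  (-0.5,-1) to[out=-90,in=90] (1,-2);
 \end{scope}
\end{tikzpicture}
\caption{The shift. The new strand follows the old first strand.}\label{fig:shift}
\end{figure}

Figure~\ref{fig:shift} shows an example.

\begin{lemma}\label{lem:shift}
The shift is a well defined injective homomorphism, with $\phi_0\circ\lambda=0$ and $\phi_1\circ\lambda=\phi_1$.
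\end{lemma}

\begin{proof}
We have $\kappa_1\circ\kappa_i=\kappa_{i+1}\circ\kappa_1$ for all $i$: if $i>1$ both sides double strands $1$ and $i$, and if $i=1$ both sides triple strand $1$. So the formula for $\lambda$ converts an expansion at $i$ into an expansion at $i+1$, and $\lambda$ is well defined. It is an injective homomorphism because $\kappa_1$ is. The last two claims follow from $L(\pt\wedge T)=1$ and $R(\pt\wedge T)=R(T)+1$.
\end{proof}

The two standard generators of $F$ (see \cite{cannon96}) are
\[
x_0=[(\pt\wedge\pt)\wedge\pt,\ 1,\ \pt\wedge(\pt\wedge\pt)]\qquad\text{and}\qquad x_1=\lambda(x_0).
\]
On $F$ the map $\lambda$ is the classical shift, which is conjugate to its own square and gives $F=\lambda(F)*_{x_0}$ \cite{brown84,freyd93}. The same is true with braids. (A decomposition of $\Fbr$ with the same stable element and a larger base group appears in \cite[Lemma~1.4]{zaremsky18}.)

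\begin{proposition}\label{prop:hnn}
We have $\Fbr=\lambda(\Fbr)*_{x_0}$.
\end{proposition}

\begin{proof}
Put $B=\lambda(\Fbr)$ and let $g=[T_-,p,T_+]$. Expanding $\lambda(g)$ at $1$, and expanding $x_0$ by attaching either of $T_\pm$ to its last leaf, we get
\begin{align*}
\lambda(g)&=[(\pt\wedge\pt)\wedge T_-,\ \kappa_1(\kappa_1(p)),\ (\pt\wedge\pt)\wedge T_+],\\
x_0&=[(\pt\wedge\pt)\wedge T_\pm,\ 1,\ \pt\wedge(\pt\wedge T_\pm)].
\end{align*}
Hence $x_0^{-1}\lambda(g)x_0=\lambda(\lambda(g))$, and so $x_0^{-1}Bx_0\le B$.

The subgroup $\langle B,x_0\rangle$ contains $x_0$ and $x_1$, so it contains $F$. If $(T_-',\kappa_1(p),T_+')$ is the expansion of $(T_-,p,T_+)$ at $1$, then
\[
g=[T_-',1,\pt\wedge T_-]\ \lambda(g)\ [\pt\wedge T_+,1,T_+'],
\]
and the outer factors lie in $F$. Thus $\langle B,x_0\rangle=\Fbr$. Since $\phi_0(B)=0$ and $\phi_0(x_0)=-1$, the condition in Subsection~\ref{sec:hnn} is met.
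\end{proof}

\section{Commuting elements}\label{sec:commuting}

A character of a group of type $\F_\infty$ that is non-zero on the center lies in $\Sigma^\infty$ \cite[Section~2]{meier01}. Here we show that it suffices to have elements centralizing larger and larger finite parts of a normal subgroup. Related uses of commuting elements include the connected and dominating criterion for $\Sigma^1$ (see \cite{koban15}) and the higher generation criterion of \cite{meier98}. For the homological invariants, Novikov homology gives a way to pass upward from normal subgroups with no finiteness properties; see \cite[Section~3]{kuckuck26}, where this is credited to Kochloukova and Mendon\c{c}a. We need the homotopical invariants, and argue directly. The strategy of pushing a filling upward is that of the Bieri--Renz criterion \cite[Theorem~4.1]{bieri88}.

\begin{proposition}\label{prop:commuting}
Let $G$ be a torsion-free group of type $\F_\infty$, let $N$ be a normal subgroup, and let $\chi$ be a character of $G$. Suppose every finite subset of $N$ is centralized by some $z\in N$ with $\chi(z)\ne0$. Then $[\chi]\in\Sigma^\infty(G)$.
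\end{proposition}

\begin{proof}
Fix $m\ge1$ and put $\ell=(m+1)2^{m+1}$. A finite $\ell$-skeleton of a classifying space for $G$ is homotopy equivalent to a finite simplicial complex of dimension at most $\ell$ \cite[Theorem~2C.5]{hatcher02}. Let $X$ be the universal cover of this simplicial complex. Then $X$ is locally finite and $(\ell-1)$-connected, $G$ permutes its simplices freely in finitely many orbits, and adjacent vertices lie in different orbits. Choose $h\colon X\to\R$ as in Definition~\ref{def:bnsr}.

Let $E\supseteq X$ be the simplicial complex with the same vertices as $X$ in which any $\ell+1$ or fewer vertices span a simplex. We regard points of $E$ as convex combinations of vertices, inside the $\R G$-module with $\R$-basis $X^{(0)}$. The stabilizer of a simplex of $E$ is finite, hence trivial. Since $X$ is $(\ell-1)$-connected, the identity of $X$ therefore extends, skeleton by skeleton and orbit by orbit, to a $G$-equivariant map $r\colon E\to X$.

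\medskip

\textbf{Step 1: Labels.} We choose an element $z_v\in N$ for each vertex $v$ so that
\[
\chi(z_v)\ge1,\qquad z_{gv}=gz_vg^{-1},\qquad z_vz_w=z_wz_v\ \text{ if $v$ and $w$ are adjacent in $X$}.
\]
Treat the orbits of vertices one after another. A vertex $v$ of the next orbit has finitely many neighbors that are already labeled, and the hypothesis gives $z\in N$ with $\chi(z)\ne0$ commuting with their labels. Let $z_v$ be a power of $z$ with $\chi(z_v)\ge1$, and set $z_{gv}=gz_vg^{-1}$, which lies in $N$ by normality. Every edge joining the new orbit to an earlier one is a translate of an edge at $v$, so the labels of its ends commute.

\medskip

\textbf{Step 2: A homotopy that raises $h$.} Interpolate linearly between the powers of an element $z\in G$ by setting
\[
z^{(k+\theta)}=(1-\theta)z^k+\theta z^{k+1}\in\R G\qquad(k\in\Z,\ 0\le\theta\le1).
\]
For $s\ge0$ and a point $y=\sum_v y_v\,v$ of the $m$-skeleton $X^{(m)}$, define
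\[
H(y,s)=r\Big(\Big(\prod_v z_v^{(sy_v)}\Big)\,y\Big).
\]
The factors with $y_v=0$ equal $1$. There are at most $m+1$ others, and they commute by Step~1, so the product is unambiguous. The argument of $r$ is a convex combination of at most $2^{m+1}(m+1)=\ell$ vertices, so it lies in $E$. For $y$ in a fixed simplex and $s$ bounded, it stays in a finite subcomplex of $E$ and its coordinates vary continuously. Thus $H\colon X^{(m)}\times[0,\infty)\to X$ is continuous, and $H(y,0)=y$.

For a simplex $\sigma$ of $X^{(m)}$ with vertices $v_0,\dots,v_j$, let
\[
K_\sigma=\big\{\,r\big(z_{v_0}^{(\theta_0)}\cdots z_{v_j}^{(\theta_j)}\,y\big)\ \big|\ y\in\sigma,\ 0\le\theta_i\le1\,\big\}.
\]
This set is compact and contains $\sigma$, and $K_{g\sigma}=gK_\sigma$ for $g\in G$. As there are finitely many orbits of simplices, there is a constant $C$ such that $h$ varies by at most $C$ on each $K_\sigma$ and on each simplex of $X$. If $y\in\sigma$, then pulling out the integer parts of the exponents shows that
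\[
H(y,s)\in gK_\sigma,\qquad\text{where } g=\prod_v z_v^{\lfloor sy_v\rfloor}.
\]
Here $\chi(g)\ge\sum_v\lfloor sy_v\rfloor\ge s-(m+1)$. With $C'=C+m+1$ we obtain
\begin{equation}\label{eq:raise}
h(H(y,s))\ge h(y)+s-C'\qquad\text{for all } y\in X^{(m)} \text{ and } s\ge0.
\end{equation}

\medskip

\textbf{Step 3: Filling spheres.} Take a map $S^k\to X_{\ge t}$ with $0\le k\le m-1$. Simplicial approximation moves each point within a simplex, so the map is homotopic in $X_{\ge t-C}$ to a map $f\colon S^k\to X^{(m)}$. Since $X^{(m)}$ is $(m-1)$-connected, $f$ extends to $\bar f\colon D^{k+1}\to X^{(m)}$. By \eqref{eq:raise} and compactness, there is $s_0$ such that the disk $H(\bar f(\cdot),s_0)$ lies in $X_{\ge t}$. The homotopy $H(f(\cdot),s)$, $0\le s\le s_0$, joins $f$ to the boundary of this disk, and by \eqref{eq:raise} it stays in $X_{\ge t-C-C'}$. So the given map is null-homotopic in $X_{\ge t-C-C'}$, which proves $[\chi]\in\Sigma^m(G)$.
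\end{proof}

\section{The BNSR-invariants of $\Fbr$}\label{sec:bnsr}

We divide the sphere into the same three regions as \cite{zaremskyGS}. The evaluation on full twists in Case~1 and the deduction in Case~2 also follow that paper, while Case~3 follows the treatment of $F$ in \cite[Section~2]{bieri10}.

\begin{theorem}\label{thrm:main}
For every $m\ge2$, the complement of $\Sigma^m(\Fbr)$ in the sphere $\Sigma(\Fbr)=S^3$ is the convex hull of $[\phi_0]$ and $[\phi_1]$.
\end{theorem}

\begin{proof}
By Citation~\ref{cit:basis} a non-zero character has the form $\chi=a\phi_0+b\phi_1+c\omega_0+d\omega_1$. It suffices to show that $[\chi]\notin\Sigma^2(\Fbr)$ if $[\chi]$ is in the convex hull, and that $[\chi]\in\Sigma^\infty(\Fbr)$ otherwise.

\medskip

\textbf{Case 1: $(c,d)\ne(0,0)$.} Any finite subset of $\Pbr$ lies in some $PB_T$, and we may take the number $n\ge2$ of leaves of $T$ as large as we like. The full twist $\Delta_n^2$ is central in $PB_n$ and all of its winding numbers equal $1$. Hence $z=[T,\Delta_n^2,T]$ centralizes the subset, and $\chi(z)=c+(n-1)d$ is non-zero for large $n$. Since $\Fbr$ is torsion-free and of type $\F_\infty$, Proposition~\ref{prop:commuting} with $N=\Pbr$ gives $[\chi]\in\Sigma^\infty(\Fbr)$.

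\medskip

\textbf{Case 2: $c=d=0$ and $a,b\ge0$.} Here $\chi=(a\chi_0+b\chi_1)\circ\pi$, so Citations~\ref{cit:F} and~\ref{cit:retract} give $[\chi]\notin\Sigma^2(\Fbr)$.

\medskip

\textbf{Case 3: $c=d=0$, and $a<0$ or $b<0$.} After applying $\nu$ we may assume $b<0$. By Proposition~\ref{prop:hnn} we have $\Fbr=B*_{x_0}$, where $B=\lambda(\Fbr)$ is isomorphic to $\Fbr$ and hence of type $\F_\infty$. The character $-\phi_0$ kills $B$ and sends $x_0$ to $1$, so $[-\phi_0]\in\Sigma^\infty(\Fbr)$ by Citation~\ref{cit:hnn}(1). Applying $\nu$ gives $[-\phi_1]\in\Sigma^\infty(\Fbr)$. By Lemma~\ref{lem:shift} we have $\chi\circ\lambda=b\phi_1$, so the isomorphism $\lambda\colon\Fbr\to B$ identifies $[-\phi_1]$ with $[\chi|_B]$. Thus $[\chi|_B]\in\Sigma^\infty(B)$, and Citation~\ref{cit:hnn}(2) gives $[\chi]\in\Sigma^\infty(\Fbr)$.
\end{proof}

We also recover the application given in \cite{zaremskyGS}.

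\begin{corollary}
If $[\Fbr,\Fbr]\le K\le\Fbr$ and $K$ is finitely presented, then $K$ is of type $\F_\infty$.
\end{corollary}

\begin{proof}
By the theorem of Bieri and Renz \cite[Theorem~1.1]{bieri10}, $K$ has a classifying space with finite $m$-skeleton exactly when $\Sigma^m(\Fbr)$ contains every $[\chi]$ with $\chi(K)=0$. By Theorem~\ref{thrm:main} this condition is the same for all $m\ge2$.
\end{proof}

\begin{thebibliography}{BFMWZ16}

\bibitem[BBCS08]{brady08}
T.~Brady, J.~Burillo, S.~Cleary and M.~Stein, Pure braid subgroups of braided Thompson's groups, \emph{Publ. Mat.} 52 (2008), 57--89.

\bibitem[BFMWZ16]{bux16}
K.-U.~Bux, M.~Fluch, M.~Marschler, S.~Witzel and M.~C.~B.~Zaremsky, The braided Thompson's groups are of type $\F_\infty$, \emph{J. Reine Angew. Math.} 718 (2016), 59--101; erratum, 2021.

\bibitem[BG84]{brown84}
K.~S.~Brown and R.~Geoghegan, An infinite-dimensional torsion-free $\mathrm{FP}_\infty$ group, \emph{Invent. Math.} 77 (1984), 367--381.

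\bibitem[BGK10]{bieri10}
R.~Bieri, R.~Geoghegan and D.~H.~Kochloukova, The Sigma invariants of Thompson's group $F$, \emph{Groups Geom. Dyn.} 4 (2010), 263--273.

\bibitem[BNS87]{bieri87}
R.~Bieri, W.~D.~Neumann and R.~Strebel, A geometric invariant of discrete groups, \emph{Invent. Math.} 90 (1987), 451--477.

\bibitem[BR88]{bieri88}
R.~Bieri and B.~Renz, Valuations on free resolutions and higher geometric invariants of groups, \emph{Comment. Math. Helv.} 63 (1988), 464--497.

\bibitem[CFP96]{cannon96}
J.~W.~Cannon, W.~J.~Floyd and W.~R.~Parry, Introductory notes on Richard Thompson's groups, \emph{Enseign. Math.} (2) 42 (1996), 215--256.

\bibitem[FH93]{freyd93}
P.~Freyd and A.~Heller, Splitting homotopy idempotents II, \emph{J. Pure Appl. Algebra} 89 (1993), 93--106.

\bibitem[Hat02]{hatcher02}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[KMM15]{koban15}
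N.~Koban, J.~McCammond and J.~Meier, The BNS-invariant for the pure braid groups, \emph{Groups Geom. Dyn.} 9 (2015), 665--682.

\bibitem[Kuc26]{kuckuck26}
B.~Kuckuck, Finiteness properties of fibre products over virtually nilpotent quotients, arXiv:2609.08911.

\bibitem[Mei96]{meinert96}
H.~Meinert, The homological invariants for metabelian groups of finite Pr\"ufer rank: a proof of the $\Sigma^m$-conjecture, \emph{Proc. London Math. Soc.} (3) 72 (1996), 385--424.

\bibitem[Mei97]{meinert97}
H.~Meinert, Actions on $2$-complexes and the homotopical invariant $\Sigma^2$ of a group, \emph{J. Pure Appl. Algebra} 119 (1997), 297--317.

\bibitem[MMV98]{meier98}
J.~Meier, H.~Meinert and L.~VanWyk, Higher generation subgroup sets and the $\Sigma$-invariants of graph groups, \emph{Comment. Math. Helv.} 73 (1998), 22--44.

\bibitem[MMV01]{meier01}
J.~Meier, H.~Meinert and L.~VanWyk, On the $\Sigma$-invariants of Artin groups, \emph{Topology Appl.} 110 (2001), 71--81.

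\bibitem[Zar18a]{zaremsky18}
M.~C.~B.~Zaremsky, On normal subgroups of the braided Thompson groups, \emph{Groups Geom. Dyn.} 12 (2018), 65--92.

\bibitem[Zar18b]{zaremskyGS}
M.~C.~B.~Zaremsky, Geometric structures related to the braided Thompson groups, arXiv:1803.02717.

\end{thebibliography}

\end{document}
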